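# A short proof of the softer connectivity principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guijarro and Wilhelm extended Wilking's connectivity principle, with sharp constants, to submanifolds that are not totally geodesic in manifolds of positive intermediate Ricci curvature. We give a short proof that uses no Jacobi field comparison and no index theorem. One explicit test function in the second variation formula gives the index estimate. One application of Morse theory then shortens a relative homotopy class until it lifts to the normal bundle, where it contracts into the submanifold. The same steps prove their sphere theorem and their quantitative Frankel theorem.

## 1. Introduction

Throughout, $M$ is a complete connected Riemannian $n$-manifold and $1\le k\le n-1$. Submanifolds are compact, embedded and without boundary. We write $\operatorname{Ric}_k\ge k$ if $\sum_{i=1}^k\sec(v,e_i)\ge k$ for all orthonormal $v,e_1,\dots,e_k$. Averaging then gives $\operatorname{Ric}\ge n-1$, so $M$ is compact by Myers' theorem.

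For a submanifold $N$, let $\nu N$ be its normal bundle and $S_vX=(\nabla_Xv)^\top$ its shape operator. The focal radius $\operatorname{foc}_N$ is the supremum of those $R$ for which $\exp:\nu N\to M$ is a local diffeomorphism on $\{|v|<R\}$. For $r\in[0,\pi/2)$, we say that $N$ *satisfies $(S_r)$* if
$$
\Big|\sum_{i=1}^k\langle S_ve_i,e_i\rangle\Big|\le k\tan r=k\cot\Big(\frac\pi2-r\Big)
$$
for every unit normal vector $v$ and all orthonormal $e_1,\dots,e_k$ tangent to $N$ at the foot point of $v$.

The main theorem is the following.

**Theorem 1** ([GW, Theorem B]). *Let $M$ be simply connected with $\operatorname{Ric}_k\ge k$, and let $N\subset M$ be a connected $\ell$-dimensional submanifold. Suppose that, for some $r\in[0,\pi/2)$, $N$ satisfies $(S_r)$ and $\operatorname{foc}_N>r$. Then the inclusion $N\hookrightarrow M$ is $(2\ell-n-k+2)$-connected. That is, $\pi_j(M,N)=0$ for $j\le 2\ell-n-k+2$.*

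We also obtain the other two theorems of that paper.

**Theorem 2** ([GW, Theorem A]). *If $\operatorname{Ric}_k\ge k$ and some point $p\in M$ has conjugate radius greater than $\pi/2$, then the universal cover of $M$ is $(n-k)$-connected. If $k\le n/2$, it is homeomorphic to a sphere.*

**Theorem 3** ([GW, Theorem 5.1]). *Let $\operatorname{Ric}_k\ge k$, and let $N_0,N_1\subset M$ satisfy $(S_{r_0})$ and $(S_{r_1})$ respectively. If $\dim N_0+\dim N_1\ge n+k-1$, then $\operatorname{dist}(N_0,N_1)\le r_0+r_1$.*

### Previous work

For totally geodesic submanifolds in positive sectional curvature, Theorem 3 is due to Frankel [F] and Theorem 1 to Wilking [W1]. Both insert parallel fields into the second variation formula. Kenmotsu and Xia [KX] extended Frankel's theorem to intermediate Ricci curvature, and Rovenskiĭ [R] gave a distance estimate in that setting. Xia [X] proved a sphere theorem like Theorem 2 under a hypothesis on the injectivity radius; see [EP] for a recent weighted version.

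Under $(S_r)$, parallel fields give the required index bound only for geodesics longer than $2\tan r$. Theorem 1 needs it for all geodesics longer than $2r$. The proof in [GW], which is the only proof of the full theorem that I know, has two parts.

1. The index bound is derived from Wilking's transverse Jacobi equation [W2], the comparison theory for that equation developed in [GW2], and the Hingston–Kalish index theorem for two end manifolds [HK]. The derivation splits into cases according to the length of the geodesic and its focal Jacobi fields.
2. A first application of Morse theory shows that a space of short paths is connected. A long homotopy lemma for submanifolds then excludes short critical geodesics. A second application of Morse theory finishes the proof.

Mouillé's later connectedness principle [Mo, §5] modifies this argument and also uses transverse Jacobi field comparison.

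### What is new

The contribution of this note is the proof, which simplifies both parts.

1. **The sharp index bound is a direct computation** (Lemma A). We multiply the parallel fields by a function that equals $1$ in the middle of the geodesic and is a cosine on an interval of length $r$ at each end. Each cosine piece exactly cancels the worst possible boundary term. This replaces everything in part 1 above.
2. **Short geodesics need not be excluded** (Lemma B). We apply Morse theory once, to a representative of a class in $\pi_j(M,N)$, and lift that representative to $\nu N$. Simple connectivity is then needed only in the trivial case $j=1$.

The techniques are classical. The dimension count for parallel fields is Frankel's, and trigonometric multiples of parallel fields appear in the proof of Myers' theorem. Broken geodesics are used as in Milnor [Mi, §16]. Lifting through the exponential map goes back to Klingenberg (see [AM]), and lifting a path from both ends is the device behind the long homotopy lemma in the appendix of [GW]. We prove what we need of these below.

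Beyond basic Riemannian geometry and homotopy theory, the proof of Theorem 1 uses one textbook fact, which [GW] also uses.

**Morse deformation** ([P, Theorem 6.5.2]; see also [Mi, §§3, 22]). *Let $F$ be a smooth function on a finite-dimensional manifold. Let $\alpha<\beta$ be regular values with $\{F\le\beta\}$ compact. If every critical point in $F^{-1}[\alpha,\beta]$ has index at least $q$, then the pair $(\{F\le\beta\},\{F\le\alpha\})$ is $(q-1)$-connected.*

The critical points may be degenerate. A $C^2$-small perturbation makes them nondegenerate and preserves the lower bound on the index, so only cells of dimension at least $q$ are attached.

## 2. Long chords have large index

A *chord* from $N_0$ to $N_1$ is a nonconstant geodesic that starts orthogonally to $N_0$ and ends orthogonally to $N_1$. Let $\gamma:[0,b]\to M$ be a unit speed chord. Call a continuous, piecewise smooth field $V\perp\gamma'$ *admissible* if $V(0)$ is tangent to $N_0$ and $V(b)$ is tangent to $N_1$. Up to a positive factor, the second variation of energy among paths from $N_0$ to $N_1$ is
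$$
Q(V)=\int_0^b\Big(|V'|^2-\langle R(V,\gamma')\gamma',V\rangle\Big)dt
+\langle S_{\gamma'(0)}V(0),V(0)\rangle-\langle S_{\gamma'(b)}V(b),V(b)\rangle .
$$
The *index* of $\gamma$ is the largest dimension of a space of admissible fields on which $Q$ is negative definite.

**Lemma A.** *Let $\operatorname{Ric}_k\ge k$, and let $\gamma$ be a chord of length $b$ from $N_0$ to $N_1$.*

*(i) If $N_0,N_1$ satisfy $(S_{r_0}),(S_{r_1})$ and $b>r_0+r_1$, then $\gamma$ has index at least $\dim N_0+\dim N_1-n-k+2$.*

*(ii) If $N_0,N_1$ are points and $b>\pi$, then $\gamma$ has index at least $n-k$.*

*Proof.* In case (ii), put $r_0=r_1=\pi/2$. Define
$$
f(t)=\begin{cases}
\cos(r_0-t), & 0\le t\le r_0,\\
1, & r_0\le t\le b-r_1,\\
\cos(t-b+r_1), & b-r_1\le t\le b.
\end{cases}
$$
Since $\int_0^r(\sin^2t-\cos^2t)\,dt=-\sin r\cos r$, we have
$$
\int_0^b(f'^2-f^2)\,dt+\sin r_0\cos r_0+\sin r_1\cos r_1=-(b-r_0-r_1).\tag{1}
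$$

Let $P$ be the Euclidean space of parallel fields $E\perp\gamma'$ for which $fE$ is admissible. The parallel fields orthogonal to $\gamma'$ form a space of dimension $n-1$. In case (i), $P$ is the intersection of two subspaces of it, of dimensions $\dim N_0$ and $\dim N_1$, so
$$
\dim P\ge\dim N_0+\dim N_1-n+1.
$$
In case (ii), $f$ vanishes at both ends, so $\dim P=n-1$.

Let $E_1,\dots,E_k\in P$ be orthonormal. In case (i), the boundary terms of $\sum_iQ(fE_i)$ at $t=0$ add up to at most
$$
f(0)^2\,k\tan r_0=k\sin r_0\cos r_0 .
$$
Likewise, those at $t=b$ add up to at most $k\sin r_1\cos r_1$. In case (ii) the boundary terms vanish, so the same two bounds hold. Now $\operatorname{Ric}_k\ge k$ and (1) give
$$
\sum_{i=1}^kQ(fE_i)\le-k\,(b-r_0-r_1)<0 .
$$
Hence the quadratic form $E\mapsto Q(fE)$ on $P$ has at most $k-1$ nonnegative eigenvalues. The index of $\gamma$ is therefore at least $\dim P-k+1$. ∎

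## 3. Shortening and lifting

The next lemma assumes nothing about curvature, fundamental groups or short chords.

**Lemma B.** *Let $M$ be compact, let $N\subset M$ be a submanifold, and let $0\le r<\operatorname{foc}_N$. Suppose that every chord from $N$ to $N$ of length greater than $2r$ has index at least $q$. Then $\pi_j(M,N,p)=0$ for all $2\le j\le q$ and $p\in N$.*

*Proof.* Fix $\rho$ with $r<\rho<\operatorname{foc}_N$, and let $K=[0,1]^{j-1}$. A class in $\pi_j(M,N,p)$ is represented by a map
$$
H:K\times[0,1]\to M
$$
such that each path $H_z=H(z,\cdot)$ has both ends in $N$, and $H_z\equiv p$ for $z\in\partial K$. It suffices to deform $H$, through such maps, to a map into $N$.

**Step 1: we may assume that every $H_z$ is a broken geodesic of length less than $2\rho$.**

Let $\delta$ be the injectivity radius of $M$. Replace each $H_z$ by the inscribed broken geodesic with break times $i/m$. For large $m$, the new map is uniformly close to $H$ and agrees with it on the boundary of $K\times[0,1]$. So the two maps are homotopic relative to the boundary.

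The energies $\int_0^1|H_z'|^2dt$ are now bounded by some $C\ge4\rho^2$. Subdividing further changes neither the paths nor their energies, so we may assume that $m\delta^2>C$. On $N\times M^{m-1}\times N$ consider
$$
F(x_0,\dots,x_m)=m\sum_{i=1}^m d(x_{i-1},x_i)^2 .
$$
On the open set $U=\{F<m\delta^2\}$, consecutive vertices are less than $\delta$ apart. Thus $F$ is smooth on $U$, and we may identify $x\in U$ with the broken geodesic passing through $x_i$ at time $i/m$. This path has energy $F(x)$ and length at most $\sqrt{F(x)}$. Our family is a continuous map $K\to\{F\le C\}$ that sends $\partial K$ into $\{F=0\}$.

By the first variation formula, a critical point of $F$ in $U$ with $F>0$ is a chord $\gamma:[0,1]\to M$ of length $\sqrt F$. Its index as a critical point of $F$ is at least its index as a chord. Indeed, every variation $\gamma_s$ with ends in $N$ satisfies
$$
F\big(\gamma_s(0),\gamma_s(\tfrac1m),\dots,\gamma_s(1)\big)\le\int_0^1|\gamma_s'|^2dt,
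$$
with equality at $s=0$. So if its variation field $V$ has negative second variation, then $\operatorname{Hess}F$ is negative on $(V(0),V(\frac1m),\dots,V(1))$. In particular, this vector is nonzero. Evaluation at the vertices therefore embeds any negative definite space of fields as a negative definite space for $\operatorname{Hess}F$.

By Sard's theorem, we can choose regular values $\alpha\in(4r^2,4\rho^2)$ and $\beta\in(C,m\delta^2)$. The set $\{F\le\beta\}$ is compact, and all critical points in $F^{-1}[\alpha,\beta]$ have index at least $q$. Since $\dim K\le q-1$, Morse deformation moves our family into $\{F\le\alpha\}$, keeping it fixed on $\partial K$. All its paths then have length less than $2\rho$.

**Step 2: such a family lifts to the normal bundle.**

We first note that a piecewise smooth path of length less than $\rho$ starting in $N$ has a unique lift under $\exp$ to $\{|v|<\operatorname{foc}_N\}\subset\nu N$ starting on the zero section. To see this, pull back the metric by the local diffeomorphism $\exp$. By the Gauss lemma, $|v|$ grows no faster than arc length. So a partial lift has finite length and stays in the compact set $\{|v|\le\rho\}$, and hence it can always be continued. The lift depends continuously on the path, because it is covered by finitely many open sets on which $\exp$ is invertible.

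Let $L_z(t)$ be the length of $H_z|_{[0,t]}$. The function
$$
t\longmapsto L_z(t)+\big(2\rho-L_z(1)\big)\,t
$$
is jointly continuous in $(z,t)$ and increases strictly from $0$ to $2\rho$. It therefore equals $\rho$ at a unique time $\tau(z)\in(0,1)$, which is continuous in $z$. This time cuts $H_z$ into two pieces, each of length less than $\rho$.

Lift the first piece forwards from the zero vector at $H_z(0)$. Lift the second piece backwards from the zero vector at $H_z(1)$. At time $\tau(z)$ the two lifts reach vectors $u(z)$ and $w(z)$, which are continuous in $z$ and satisfy $\exp u(z)=\exp w(z)$.

The set $\{z\in K:u(z)=w(z)\}$ is closed. It is open because $\exp$ is locally injective. It contains $\partial K$, where the paths are constant, and $\partial K\ne\emptyset$ because $j\ge2$. So this set is all of $K$.

The lifts therefore fit together into a continuous map $\widetilde H:K\times[0,1]\to\nu N$ with $\exp\circ\widetilde H=H$. It sends the boundary of $K\times[0,1]$ into the zero section. As $s$ decreases from $1$ to $0$, the maps $\exp(s\widetilde H)$ deform $H$ into $N$, keeping the boundary fixed. ∎

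## 4. Proofs of the theorems

**Proof of Theorem 1.** Put $q=2\ell-n-k+2$. By Lemma A(i) with $N_0=N_1=N$, every chord longer than $2r$ has index at least $q$. By Lemma B, $\pi_j(M,N)=0$ for $2\le j\le q$. The pair $(M,N)$ is $1$-connected because $M$ is simply connected and $N$ is connected. ∎

**Proof of Theorem 2.** Take $N=\{p\}$, whose focal radius is the conjugate radius at $p$. Lemma A(ii) and Lemma B with $r=\pi/2$ give $\pi_j(M)=0$ for $2\le j\le n-k$. So the universal cover, which is compact by Myers' theorem, is $(n-k)$-connected. If $k\le n/2$, it is a homotopy sphere by the Hurewicz theorem and Poincaré duality. It is then homeomorphic to $S^n$ by the solution of the topological Poincaré conjecture (Smale, Freedman, Perelman). ∎

**Proof of Theorem 3.** If $\operatorname{dist}(N_0,N_1)>r_0+r_1$, a shortest geodesic from $N_0$ to $N_1$ is a chord of index at least $1$ by Lemma A(i). This contradicts its minimality. ∎

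**Remark.** The variants for non-simply connected $M$ mentioned in [GW] also follow. The vanishing of $\pi_j(M,N)$ for $2\le j\le q$ never used $\pi_1(M)=0$. If $q\ge1$ and the normal injectivity radius of $N$ exceeds $r$, choose $\rho$ below that radius. Step 1 with $j=1$ deforms any path from $N$ to $N$ to one of length less than $2\rho$. Such a path lies in the tubular $\rho$-neighbourhood of $N$, so $\pi_1(M,N)=0$ as well.

## References

[AM] U. Abresch and W. T. Meyer, *Injectivity radius estimates and sphere theorems*, in Comparison Geometry, MSRI Publications 30, 1997.

[EP] H. M. El-Hasan and C. Pro, *Synge's theorem and a sphere theorem in weighted intermediate Ricci curvature*, arXiv:2610.39015.

[F] T. Frankel, *Manifolds with positive curvature*, Pacific J. Math. 11 (1961), 165–174.

[GW] L. Guijarro and F. Wilhelm, *A softer connectivity principle*, arXiv:1812.01021.

[GW2] L. Guijarro and F. Wilhelm, *Focal radius, rigidity, and lower curvature bounds*, Proc. Lond. Math. Soc. 116 (2018), 1519–1552.

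[HK] N. Hingston and D. Kalish, *The Morse index theorem in the degenerate endmanifold case*, Proc. Amer. Math. Soc. 118 (1993), 663–668.

[KX] K. Kenmotsu and C. Xia, *Hadamard–Frankel type theorems for manifolds with partially positive curvature*, Pacific J. Math. 176 (1996), 129–139.

[Mi] J. Milnor, *Morse Theory*, Annals of Mathematics Studies 51, Princeton University Press, 1963.

[Mo] L. Mouillé, *Torus actions on manifolds with positive intermediate Ricci curvature*, arXiv:2101.05826.

[P] P. Petersen, *Riemannian Geometry*, 3rd ed., Graduate Texts in Mathematics 171, Springer, 2016.

[R] V. Rovenskiĭ, *On the role of partial Ricci curvature in the geometry of submanifolds and foliations*, Ann. Polon. Math. 68 (1998), 61–82.

[W1] B. Wilking, *Torus actions on manifolds of positive sectional curvature*, Acta Math. 191 (2003), 259–297.

[W2] B. Wilking, *A duality theorem for Riemannian foliations in nonnegative sectional curvature*, Geom. Funct. Anal. 17 (2007), 1297–1320.

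[X] C. Xia, *A generalization of the classical sphere theorem*, Proc. Amer. Math. Soc. 125 (1997), 255–258.
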